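\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\loc{\mathrm{loc}}
\newcommand\rn{\mathbb R^n}
\newcommand\re{\mathbb R}
\newcommand\bd{\partial}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\title[Supersolutions for an arbitrary nonlinearity]{The equivalence of supersolutions to the filtration equation with an arbitrary nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K65, Secondary 35K67, 35D30, 35B51, 31C45}
\keywords{Filtration equation, porous medium equation, very weak supersolutions, lower semicontinuity, comparison principle}

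\begin{document}

\begin{abstract}
We consider the equation $u_t-\Delta\phi(u)=0$, where $\phi$ is an arbitrary continuous, strictly increasing function. We show that among locally bounded functions the weak supersolutions, the very weak supersolutions and the superporous functions, defined by comparison with continuous solutions, agree up to null sets. No continuity or sign is assumed, and the result extends to functions which are only bounded from below. It holds even though the equation may have bounded discontinuous solutions, and it fails whenever $\phi$ is constant on an interval. The proofs rest on a Kato type inequality, a dyadic reflection argument, and comparison with solutions which are radial or monotone in a cone.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that the usual notions of supersolution to the filtration equation
\begin{equation}\label{eq}
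u_t-\Delta\phi(u)=0\quad\text{in }\Omega_T=\Omega\times(0,T),\quad\Omega\subset\rn,
\end{equation}
coincide under the sole assumption that $\phi:\re\to\re$ is continuous and strictly increasing. The choice $\phi(s)=|s|^{m-1}s$ gives the porous medium equation for $m>1$ and the fast diffusion equation for $0<m<1$; see \cite{V} for the general theory. In our setting the equation may be degenerate at some levels and singular at others, and both sets of levels may be dense.

The inequality $u_t-\Delta\phi(u)\ge0$ has three standard interpretations. \emph{Very weak supersolutions} satisfy it in the sense of distributions. \emph{Weak supersolutions} are in addition required to have $\nabla\phi(u)\in L^2_{\loc}$ (Definition~\ref{def:weak}). Finally, \emph{$\phi$-superporous functions}, also called supercaloric functions, are lower semicontinuous and obey the comparison principle with respect to continuous weak solutions (Definition~\ref{def:sp}).

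Lehtel\"a and Lukkari \cite{LL} proved that the three notions agree for continuous, nonnegative functions when $\phi(s)=s^m$ with $m>1$, and they left open whether continuity is needed. For these exponents, nonnegative locally bounded superporous functions are weak supersolutions by Kinnunen and Lindqvist \cite{KL}, and nonnegative weak supersolutions have lower semicontinuous representatives by Avelin and Lukkari \cite{AL}. Moring and Scheven \cite{MS} extended the former result to $0<m<1$, and Liao \cite{Liao} extended the latter to signed weak supersolutions and all $m>0$. Unbounded superporous functions are studied in \cite{KLLP,MS}. All of these results concern power nonlinearities.

Our main result is that the equivalence requires no structure of $\phi$.

\begin{theorem}\label{thm:main}
Let $\phi:\re\to\re$ be continuous and strictly increasing. Suppose that $u$ is locally essentially bounded from below and that $u,\phi(u)\in L^1_{\loc}(\Omega_T)$. Then the following are equivalent:
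\begin{enumerate}
\item $\min\{u,k\}$ is a weak supersolution for every $k\in\re$,
\item $u$ is a very weak supersolution,
\item $u$ agrees almost everywhere with a $\phi$-superporous function.
\end{enumerate}
If $u$ is locally bounded, these conditions hold if and only if $u$ itself is a weak supersolution.
\end{theorem}

The function in (3) is unique, and it is given by
\[
u_*(z)=\essliminf_{z'\to z}u(z').
\]
This is a consequence of the following pointwise statement, in which no integrability is assumed.

\begin{theorem}\label{thm:pointwise}
Let $\phi$ be as above, and let $u:\Omega_T\to(-\infty,\infty]$ be measurable and finite on a dense set. Then $u$ is $\phi$-superporous if and only if $u=u_*$ at every point and $\min\{u,k\}$ is a weak supersolution for every $k\in\re$.
\end{theorem}

Theorem~\ref{thm:main} covers every continuous nondecreasing $\phi$ for which it can be true. Indeed, suppose that $\phi$ is constant on $[a,b]$, $a<b$, and let $F\subset\Omega$ be a compact nowhere dense set of positive measure. Then $a+(b-a)\chi_F(x)$ is a weak solution with no lower semicontinuous representative. The other features of the statement are also dictated by the problem. The lower bound is contained in (3) and the integrability in (2), while the Barenblatt solution shows that the truncations in (1) are needed.

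The main difficulty is that solutions need not be continuous. They are continuous for the porous medium equation (see \cite{DK,V}) and for Lipschitz $\phi$ in the bounded case \cite{DV}. However, let $n\ge3$ and
\[
\phi(s)=\frac{s^{\frac{n-2}{n+2}}}{2(n-2)}-\frac{s^{\frac n{n+2}}}{2n}\quad\text{for }0\le s\le1,
\]
which is strictly increasing. Write $y=1+|x|^2/|t|$, and set
\begin{equation}\label{example}
u(x,t)=
\begin{cases}
y^{-(n+2)/2},&t<0,\\
0,&t\ge0.
\end{cases}
\end{equation}
For $t<0$ both $u_t$ and $\Delta\phi(u)$ equal $-\frac{n+2}{2|t|}(y-1)y^{-(n+4)/2}$, and $u(\cdot,t)\to0$ in $L^1(\rn)$ as $t\uparrow0$. Thus $u$ is a bounded solution in $\re^{n+1}$, and it is discontinuous at the origin and nowhere else. In particular, by Lemma~\ref{lem:comparison}, the Dirichlet problem with continuous data may have no continuous solution. A similar phenomenon for doubly nonlinear equations appears in \cite{DN}. The proofs in \cite{KL,LL,MS} compare a superporous function with continuous solutions of obstacle problems. This route is not available to us, and it is not clear a priori that there are enough continuous solutions to detect supersolutions.

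We proceed as follows. In Section~\ref{sec:weak} a linear inequality of Kato type shows that very weak supersolutions are stable under minima. In Section~\ref{sec:lsc} we deduce lower semicontinuity from this property and the reflection symmetry of the equation, without energy estimates. In Section~\ref{sec:sol} we find two families of continuous solutions: radial solutions away from their centre, and solutions which are monotone in a cone of directions. In Section~\ref{sec:sp} we prove that comparison with these two families already forces a function to be a supersolution. Viscosity supersolutions, which are also discussed in \cite{LL}, are not treated here.

\section{Weak and very weak supersolutions}\label{sec:weak}

Throughout, $\phi$ is continuous and strictly increasing, and $\Omega\subset\rn$ is open, $n\ge1$. For a bounded open set $U\subset\rn$ we write $U_{t_1,t_2}=U\times(t_1,t_2)$ and
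\[
\bd_pU_{t_1,t_2}=(\overline U\times\{t_1\})\cup(\bd U\times[t_1,t_2]).
\]
We use open balls $B_r(x)$, open cubes $K_r(x)=x+(-r,r)^n$ and cylinders $Q_r(x,t)=K_r(x)\times(t-r^2,t+r^2)$, and we omit the centre when it is the origin. We also write $u^*=-(-u)_*$.

\begin{definition}\label{def:weak}
A function $u$ is a \emph{very weak supersolution} to \eqref{eq} if $u,\phi(u)\in L^1_{\loc}(\Omega_T)$ and
\[
\int_{\Omega_T}\big(-u\psi_t-\phi(u)\Delta\psi\big)\,dx\,dt\ge0
\]
for all nonnegative $\psi\in C_0^\infty(\Omega_T)$. It is a \emph{weak supersolution} if, in addition, $\phi(u)\in L^2_{\loc}(0,T;H^1_{\loc}(\Omega))$, so that $-\phi(u)\Delta\psi$ may be replaced by $\nabla\phi(u)\cdot\nabla\psi$. Subsolutions satisfy the reverse inequality, and solutions satisfy both.
\end{definition}

Without a qualifier, these words refer to the very weak notions. They are invariant under translations in time, rigid motions in space and the scaling $u(rx,r^2t)$, and they are stable under bounded almost everywhere convergence. Since $\phi$ is arbitrary, we may also add constants and change signs: if $u$ is a supersolution, then $u-c$ is a supersolution for the nonlinearity $\phi(c+\cdot)-\phi(c)$, and $c-u$ is a subsolution for $\phi(c)-\phi(c-\cdot)$.

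We first show that locally bounded supersolutions are weak supersolutions. The estimate is the analogue of \cite[Lemma 2.15]{KL}, but here the existence of the gradient is part of the conclusion.

\begin{lemma}\label{lem:cacc}
Let $\phi(0)=0$, let $u$ be a supersolution in $\Omega_T$ with $0\le u\le M$, and set $N=\phi(M)$. Then $u$ is a weak supersolution, and for all $\zeta\in C_0^\infty(\Omega)$
\[
\int_{\Omega_T}\zeta^2|\nabla\phi(u)|^2\,dx\,dt\le4N^2T\int_\Omega|\nabla\zeta|^2\,dx+2MN\int_\Omega\zeta^2\,dx.
\]
\end{lemma}

\begin{proof}
Let $v=\phi(u)$, and let $u_\eps,v_\eps$ be mollifications in space. For $\tau>0$ define
\[
[f](x,t)=\frac1\tau\int_0^te^{(s-t)/\tau}f(x,s)\,ds,\quad\text{so that}\quad\tau[f]_t=f-[f].
\]
Since $u_\eps\ge0$, the inequality $(u_\eps)_t\ge\Delta v_\eps$ persists when both functions are extended by zero to $t<0$. Convolution in time gives $\Delta[v_\eps]\le(u_\eps-[u_\eps])/\tau$. We multiply by $(N-v_\eps)\zeta^2\ge0$ and integrate by parts in space. Since $v_\eps=[v_\eps]+\tau[v_\eps]_t$ and $[v_\eps]$ vanishes at $t=0$, we have
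\[
\int_{\Omega_T}\zeta^2\nabla[v_\eps]\cdot\nabla v_\eps\ge\int_{\Omega_T}\zeta^2|\nabla[v_\eps]|^2.
\]
Young's inequality then yields
\[
\frac12\int_{\Omega_T}\zeta^2|\nabla[v_\eps]|^2\le2N^2T\int_\Omega|\nabla\zeta|^2+\int_{\Omega_T}\frac{u_\eps-[u_\eps]}\tau(N-v_\eps)\zeta^2.
\]
As $\eps\to0$, the last integral converges to
\[
\int_{\Omega_T}[u]_t\big(N-\phi(u)\big)\zeta^2\le\int_{\Omega_T}[u]_t\big(N-\phi([u])\big)\zeta^2\le MN\int_\Omega\zeta^2.
\]
Here we used $(u-[u])(\phi(u)-\phi([u]))\ge0$ and then integrated in time. The claim follows by weak compactness, letting first $\eps\to0$ and then $\tau\to0$.
\end{proof}

The next lemma is a parabolic form of Kato's inequality \cite{Kato}. The auxiliary linear problem and its energy estimate are borrowed from the duality proof of the comparison principle, see \cite[Theorem 6.5]{V}. The choice of the coefficient lets us work in $L^1$.

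\begin{lemma}\label{lem:kato}
Let $f,g\in L^1_{\loc}(\Omega_T)$ be locally bounded from below, with $\sgn f=\sgn g$ almost everywhere. If $\mu=f_t-\Delta g$ is a signed Radon measure, then $|f|_t-\Delta|g|\le|\mu|$ in the sense of distributions.
\end{lemma}

\begin{proof}
The claim is local. Fix $D=B\times(t_1,t_2)\Subset\Omega_T$, where $B$ is a ball, and $M>0$ with $f,g\ge-M$ near $\overline D$. For $0<\delta<1$ write $\la p\ra=(p^2+\delta^2)^{1/2}$ and
\[
P_\delta(p,q)=\la p\ra\la q\ra\Big(\frac q{\la q\ra}-\frac p{\la p\ra}\Big)^2.
\]
If $pq\ge0$ and, say, $|p|\le|q|$, the difference in the parentheses is at most $1-|p|/\la p\ra\le\delta/\la p\ra$ in absolute value. Hence
\[
\delta^{-1}P_\delta(p,q)\le(1+|q|)\frac\delta{\la p\ra}\le1+|p|+|q|.
\]
Since $P_\delta(0,0)=0$ and $f$ and $g$ vanish simultaneously, dominated convergence gives $\int_DP_\delta(f,g)=o(\delta)$ as $\delta\to0$.

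If $pq<0$ and $p,q\ge-M$, then $P_\delta(p,q)\le4(M+1)(1+|p|+|q|)$. Thus $P_\delta$ is continuous and has at most linear growth on $[-M,\infty)^2$. For the space-time mollifications we therefore have $P_\delta(f_\eps,g_\eps)\to P_\delta(f,g)$ in $L^1(D)$ as $\eps\to0$. Choose $\eps=\eps(\delta)\to0$ so that $\int_DP_\delta(f_\eps,g_\eps)=o(\delta)$, and set
\[
a=\la g_\eps\ra/\la f_\eps\ra,\qquad e=g_\eps-af_\eps.
\]
These functions are smooth on $\overline D$, $a>0$, and $e^2/a=P_\delta(f_\eps,g_\eps)$. Thus
\begin{equation}\label{small}
\int_D\frac{e^2}a=o(\delta),\qquad\int_D\Big(a+\frac1a\Big)=O(\delta^{-1}).
\end{equation}

Let $\zeta\in C_0^\infty(D)$, $0\le\zeta\le1$, be equal to one on an open set $D'\Subset D$. By the classical linear theory \cite{LSU}, there is $Z\in C^\infty(\overline D)$ with
\[
Z_t=a\Delta Z+\zeta e\quad\text{in }D,\qquad Z=0\quad\text{on }\bd_pD.
\]
Put $z=\Delta Z$. Multiplying the equation by $z$ gives
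\[
\int_D(az^2+\zeta ez)=-\frac12\int_B|\nabla Z(x,t_2)|^2\,dx\le0,
\]
so $\int_Daz^2\le\int_De^2/a=o(\delta)$. By \eqref{small} and the Cauchy--Schwarz inequality, $z$, $az$ and $e$ tend to zero in $L^1(D)$. Hence the smooth functions
\[
F=f_\eps-z,\qquad G=aF=g_\eps-e-az
\]
converge to $f$ and $g$ in $L^1(D)$. In $D'$ we have $z_t=\Delta(az+e)$, and so $F_t-\Delta G=\mu_\eps$. Since $\sgn F=\sgn G$, the classical inequality $\Delta|G|\ge(\sgn G)\Delta G$ gives $|F|_t-\Delta|G|\le|\mu_\eps|\le|\mu|_\eps$ in $D'$. It remains to let $\delta\to0$.
\end{proof}

We need two consequences.

\begin{lemma}\label{lem:min}
Let $u$ and $w$ be supersolutions, with $u$ locally bounded from below and $w$ locally bounded. Then $\min\{u,w\}$ is a supersolution.
\end{lemma}

\begin{proof}
The distributions $\mu_1=u_t-\Delta\phi(u)$ and $\mu_2=w_t-\Delta\phi(w)$ are nonnegative, hence Radon measures. Lemma~\ref{lem:kato} applies to $f=u-w$ and $g=\phi(u)-\phi(w)$. For $v=\min\{u,w\}$ we have $2v=u+w-|f|$ and $2\phi(v)=\phi(u)+\phi(w)-|g|$. Therefore
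\[
2\big(v_t-\Delta\phi(v)\big)\ge\mu_1+\mu_2-|\mu_1-\mu_2|\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $u$ be a bounded supersolution and $h$ a bounded subsolution in $U_{t_1,t_2}$. If $\esslimsup_{z\to\xi}(h-u)(z)\le0$ for every $\xi\in\bd_pU_{t_1,t_2}$, then $h\le u$ almost everywhere.
\end{lemma}

\begin{proof}
Let $f=u-h$ and $g=\phi(u)-\phi(h)$. Then $\mu=f_t-\Delta g\ge0$, and Lemma~\ref{lem:kato} gives $(f_-)_t\le\Delta g_-$ for the negative parts. By assumption and compactness, $f_-$ and $g_-$ tend to zero essentially uniformly at the parabolic boundary. Integrating in time, we see that $W(x)=\int_{t_1}^{t_2}g_-(x,t)\,dt$ satisfies $\Delta W\ge0$ in $U$. Since $W$ tends to zero at $\bd U$, the maximum principle gives $W=0$ almost everywhere.
\end{proof}

\section{Lower semicontinuous representatives}\label{sec:lsc}

In this section we work with the infima over cubes
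\[
E_ru(x,t)=\essinf_{K_r(x)}u(\cdot,t).
\]

\begin{lemma}\label{lem:erosion}
Let $u$ be a bounded supersolution in $K_{R+r}\times I$, where $I$ is an open interval, and let $A$ be a countable dense subset of $K_r$. Then
\[
E_ru(x,t)=\inf_{y\in A}u(x+y,t)\quad\text{for almost every }(x,t)\in K_R\times I,
\]
and $E_ru$ is a supersolution in $K_R\times I$.
\end{lemma}

\begin{proof}
Fix $t$ and a rational $k$, and let $F=\{u(\cdot,t)<k\}$. For the formula it suffices to show that, for almost every $x$, we have $|F\cap K_r(x)|>0$ if and only if $x+A$ meets $F$. The ``if'' part holds because almost every point of $F$ is a density point. Conversely, let $X$ be the set of $x\in K_R$ for which $x+A$ misses $F$. The continuous function $y\mapsto|(X+y)\cap F|$ vanishes on $A$, and thus on $K_r$. Integrating it over $K_r$ gives $\int_X|F\cap K_r(x)|\,dx=0$, as required.

By Lemma~\ref{lem:min}, the formula exhibits $E_ru$ as a bounded decreasing limit of supersolutions.
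\end{proof}

It follows that lower bounds persist for a short time.

\begin{lemma}\label{lem:forward}
Let $u$ be a bounded supersolution in $K_{3r}(x_0)\times I$, and suppose that the essential oscillation of $\phi(u)$ is at most $N$. Then, for all $s<t$ in $I$ outside a null set,
\[
E_ru(x_0,t)\ge E_{3r}u(x_0,s)-c_nN\,\frac{t-s}{r^2},
\]
where $c_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Choose $0\le\eta\in C_0^\infty(K_r(x_0))$ with $\int\eta=1$ and $\int|\Delta\eta|\le c_nr^{-2}$. Since $E_{2r}u$ is a supersolution and $\int\Delta\eta=0$,
\[
\int E_{2r}u(x,t)\eta\,dx\ge\int E_{2r}u(x,s)\eta\,dx-c_nN\,\frac{t-s}{r^2}
\]
for $s<t$ outside a null set. Now use $K_r(x_0)\subset K_{2r}(x)\subset K_{3r}(x_0)$ for $x\in K_r(x_0)$.
\end{proof}

The next lemma is of De Giorgi type. The usual iteration needs quantitative information on $\phi$. Instead, we show by reflection that the minimum of $u$ over a fine grid is, on average, almost as large as its minimum over a grid with twice the mesh. This is an analytic relative of the dyadic coupling of Brownian motions of Li and Anantharam \cite{LA}.

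\begin{lemma}\label{lem:DG}
For $M,\eps>0$ there is $\nu=\nu(n,\phi,M,\eps)>0$ with the following property. If $u$ is a supersolution in $Q_{10r}(z_0)$, $|u|\le M$, $|k|\le M$ and
\[
|\{u<k\}\cap Q_{10r}(z_0)|\le\nu r^{n+2},
\]
then $u\ge k-\eps$ almost everywhere in $Q_r(z_0)$.
\end{lemma}

\begin{proof}
We may assume that $z_0=0$, $r=1$ and, by Lemma~\ref{lem:min}, that $u\le k$. Constants $C$ depend only on $n$, $\phi$ and $M$. Fix $\zeta\in C_0^\infty(K_2\times(-3,3))$ with $0\le\zeta\le1$ and $\zeta=1$ on $K_1\times(-2,2)$. For a finite nonempty set $A\subset\overline K_6$ define
\[
u^A(x,t)=\min_{y\in A}u(x+y,t),\qquad J(A)=\int\big(\phi(k)-\phi(u^A)\big)\zeta\,dx\,dt.
\]
Then $u^A$ is a supersolution in $K_4\times(-3,3)$, and $J$ increases with $A$.

\emph{Step 1: coarsening one factor.} Let $A=A_1\times A'$, where $A'\subset[-6,6]^{n-1}$, the set $A_1\subset[-R,R]$ lies in a translate $a+L\mathbb Z$, and $R+2L\le6$. We claim that there is $\tilde A_1\subset[-R-2L,R+2L]$, lying in a translate of $2L\mathbb Z$, such that
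\begin{equation}\label{coarsen}
J(A_1\times A')\le J(\tilde A_1\times A')+CL^2.
\end{equation}
Let $P$ consist of those points of $a+L/2+2L\mathbb Z$ which are at distance $L/2$ from $A_1$, and put $P_\sigma=(P+\sigma)\cup(P-\sigma)$ for $0\le\sigma\le L$. Then $A_1\subset P_{L/2}$, while $P_0$ and $P_L$ lie in translates of $2L\mathbb Z$. The function $j(\sigma)=J(P_\sigma\times A')$ is continuous on $[0,L]$, by the continuity of translations in $L^1$.

Write $x=(x_1,x')$ and $w=u^{P\times A'}$. For fixed $x_1\in(-2,2)$, the function
\[
W(\sigma,x',t)=u^{P_\sigma\times A'}(x,t)=\min\{w(x_1+\sigma,x',t),\,w(x_1-\sigma,x',t)\}
\]
is a supersolution in the variables $(\sigma,x',t)$, by reflection invariance and Lemma~\ref{lem:min}. That is,
\[
\bd_\sigma^2\phi(W)\le W_t-\Delta_{x'}\phi(W).
\]
We test this with $\vartheta(\sigma)\zeta(x_1,x',t)$, where $0\le\vartheta\in C_0^\infty(0,L)$, move the derivatives on the right to $\zeta$, and integrate in $x_1$. The result is $j''\ge-C$ in the sense of distributions. Hence
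\[
J(A)\le j(L/2)\le\max\{j(0),j(L)\}+CL^2,
\]
which is \eqref{coarsen} with $\tilde A_1=P_0$ or $\tilde A_1=P_L$.

\emph{Step 2: iteration.} Let $i>l\ge0$, and start from the grid $2^{-i}\mathbb Z^n\cap K_4$. Applying \eqref{coarsen} to each of the $n$ factors doubles the mesh. We do this for $L=2^{-i},\dots,2^{-l-1}$. The numbers $2L$ add up to less than $2$, so all the grids stay in $\overline K_6$, and the errors add up to at most $C4^{-l}$. The last grid $A$ has at most $C2^{nl}$ points, and
\[
J(A)\le\sum_{y\in A}J(\{y\})\le C2^{nl}\nu.
\]
We let $i\to\infty$ and use Lemma~\ref{lem:erosion}. Since $E_4u(x,s)\le E_3u(0,s)$ for $x\in K_1$, we obtain
\begin{equation}\label{integrated}
\int_{-2}^2\big(\phi(k)-\phi(E_3u(0,s))\big)\,ds\le C(2^{nl}\nu+4^{-l}).
\end{equation}

\emph{Step 3: conclusion.} Choose $\theta\in(0,1)$ with $c_n(\phi(M)-\phi(-M))\theta\le\eps/2$. The quantity $\phi(k)-\phi(k-\eps/2)$ has a positive lower bound for $|k|\le M$. By \eqref{integrated}, we may choose first $l$ and then $\nu$ so that the set of $s\in(-2,2)$ with $E_3u(0,s)<k-\eps/2$ has measure less than $\theta$. For every $t\in(-1,1)$, the interval $(t-\theta,t)$ then contains a set of positive measure on which $E_3u(0,s)\ge k-\eps/2$. Lemma~\ref{lem:forward} gives $E_1u(0,t)\ge k-\eps$ for almost every such $t$.
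\end{proof}

As observed by Liao \cite{Liao}, a lemma of this kind implies lower semicontinuity.

\begin{lemma}\label{lem:lsc}
If $u$ is a supersolution which is locally bounded from below, then $u=u_*=\lim_{r\to0}E_ru$ almost everywhere.
\end{lemma}

\begin{proof}
Let $z_0$ be a Lebesgue point of $u$ with respect to the cylinders $Q_r(z_0)$, and let $k<u(z_0)$. Then $|\{u<k\}\cap Q_{10r}(z_0)|=o(r^{n+2})$. Lemma~\ref{lem:DG}, applied to $\min\{u,k\}$, gives $u_*(z_0)\ge k-\eps$ for every $\eps>0$. Thus $u\le u_*$ almost everywhere. The inequalities $u_*\le\lim_{r\to0}E_ru\le u$ hold almost everywhere for any locally integrable function, by Fubini's theorem and the Lebesgue differentiation theorem.
\end{proof}

\section{Continuous solutions}\label{sec:sol}

We now construct the continuous solutions with which superporous functions will be compared. If $w$ is a bounded solution, then $t\mapsto\int w(x,t)\eta(x)\,dx$ has a bounded derivative for each test function $\eta$. After a change on a null set of times, $w(\cdot,t)$ is therefore weak-$*$ continuous in $t$. This is the meaning of $w(\cdot,0)$ in the following substitute for the strong minimum principle.

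\begin{lemma}\label{lem:alternative}
Let $\phi(0)=0$, and let $w\ge0$ be a bounded solution in $\re^{n+1}$ with $w_*(0,0)=0$. Then $w(\cdot,0)=0$, or
\begin{equation}\label{vertical}
\lim_{\rho\to0}\frac1{|B_\rho|}\int_{-1}^0\int_{B_\rho}\phi(w)\,dx\,dt=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $d=\liminf_{k\downarrow0}\phi(k)/k$.

\emph{Case 1: $d=0$.} We prove \eqref{vertical}. Suppose that, for some $r$, we have $E_{3r}w(0,s)>0$ for a set of $s\in(-1,0)$ of positive measure. We can then choose $k>0$ such that $E_{3r}w(0,s)\ge k$ on a subset of positive measure and $2c_n\phi(k)r^{-2}\le k/2$. Lemma~\ref{lem:forward}, applied to $\min\{w,k\}$, gives $w\ge k/2$ almost everywhere in $K_r\times(s,1)$ for some $s<0$. This contradicts $w_*(0,0)=0$.

Hence, for every $r$, we have $E_rw(0,s)=0$ for almost every $s\in(-1,0)$. Consequently
\[
W_r(x)=\int_{-1}^0\phi(E_{2r}w(x,t))\,dt
\]
vanishes in $K_r$. Since $E_{2r}w$ is a supersolution, $\Delta W_r\le\|w\|_\infty$. By the mean value inequality, the average of $W_r$ over $B_\rho$ is at most $\|w\|_\infty\rho^2/(2n)$. Letting $r\to0$ and using Lemma~\ref{lem:lsc}, we obtain \eqref{vertical}.

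\emph{Case 2: $d>0$.} We prove that $w(\cdot,0)=0$. Otherwise there is $0\le\eta\in C_0^\infty(\rn)$ with $\int\eta=1$ such that the continuous function $F(t)=\int w(x,t)\eta\,dx$ satisfies $F(0)=3c>0$. For $r=1,\frac12,\frac13,\dots$ let $F_r(t)=\int E_{4r}w(x,t)\eta\,dx$. Then $F_r'\ge-C$ with $C$ independent of $r$, and $F_r\to F$ almost everywhere. Choosing first $s_0<0$ close to zero and then $r$, we get $F_r(s)>2c$ for almost every $s\in(s_0,0)$. For each such $s$ there is a point $x_1\in\mathbb Q^n$ with $E_{3r}w(x_1,s)\ge2c$. We take $s$ close to zero and outside the exceptional sets of Lemma~\ref{lem:forward} for all rational centres. That lemma then provides $\rho,\tau>0$ such that
\[
w\ge c\quad\text{almost everywhere in }B_{2\rho}(x_1)\times(-\tau,\tau).
\]
In particular $\ell=|x_1|\ge2\rho$.

We spread this positivity by a travelling wave. Let $\lambda=\ell/\tau$ and $\beta=\phi^{-1}$. Let $H=0$ on $(-\infty,0]$, and let $H$ solve
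\[
H'=\lambda\beta(H)+\frac{n-1}\rho H+\eps\quad\text{on }(0,2\ell],\qquad H(0)=0.
\]
Since $d>0$, we have $\beta(p)\le Cp$ on $[0,\phi(c)]$. By Gronwall's inequality, for small $\eps>0$ there is such a solution with $0<H\le\phi(c)$ on $(0,2\ell]$. In the cylinder
\[
D=\{\rho<|x-x_1|<\rho+2\ell\}\times(-\tau,\tau)
\]
define $\xi=\lambda(t+\tau)+\rho-|x-x_1|\le2\ell$ and $h=\beta(H(\xi))$. As distributions,
$H''=\lambda(\beta\circ H)'+\frac{n-1}\rho H'+\eps\delta_0$. Therefore
\[
h_t-\Delta\phi(h)\le\Big(\frac{n-1}{|x-x_1|}-\frac{n-1}\rho\Big)H'(\xi)\le0\quad\text{in }D.
\]
The continuous function $h$ vanishes at $t=-\tau$ and on the outer sphere, and $h\le c\le w$ near the inner sphere. By Lemma~\ref{lem:comparison}, $h\le w$ almost everywhere in $D$. But the origin lies in $D$ and $\xi(0,0)=\rho>0$. Thus $w_*(0,0)>0$, a contradiction.
\end{proof}

The example \eqref{example} shows that the centre has to be excluded in part (b) of the next lemma.

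\begin{lemma}\label{lem:cont}
Let $u$ be a bounded solution in $\rn\times(0,\infty)$, and let $z_0=(x_0,t_0)$ with $t_0>0$. Then $u_*(z_0)=u^*(z_0)$ in each of the following cases:
\begin{itemize}
\item[(a)] there is a cone $\Gamma\subset\rn$ with nonempty interior such that, for each $y\in\Gamma$, we have $u(x+y,t)\ge u(x,t)$ almost everywhere;
\item[(b)] $u$ is radial in $x$, and $x_0\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $a=u_*(z_0)<b=u^*(z_0)$, and let
\[
u_j(x,t)=u(x_0+x/j,\,t_0+t/j^2).
\]
By Lemma~\ref{lem:cacc}, the gradients $\nabla\phi(u_j)$ are bounded in $L^2_{\loc}$. Since $\phi^{-1}$ is uniformly continuous on the relevant range, the spatial mollifications of $u_j$ approximate $u_j$ in $L^1_{\loc}$ uniformly in $j$. For a fixed mollification parameter they are equi-Lipschitz in $(x,t)$, by the equation. Hence a subsequence of $u_j$ converges in $L^1_{\loc}(\re^{n+1})$ to a solution $w$ with $a\le w\le b$.

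We have $w_*(0,0)=a$. Indeed, if $w\ge a+3\eps$ almost everywhere in some $Q_{10r}$, then $|\{u_j<a+2\eps\}\cap Q_{10r}|\to0$ along the subsequence. Lemma~\ref{lem:DG} would give $u_j\ge a+\eps$ almost everywhere in $Q_r$ for some $j$, contrary to the definition of $a$. In the same way $w^*(0,0)=b$.

Now apply Lemma~\ref{lem:alternative} to $w-a$ and to $b-w$. The alternative \eqref{vertical} cannot hold for both, because the averages of $\phi(w)$ cannot converge to both $\phi(a)$ and $\phi(b)$. Hence $w(\cdot,0)=c$ for some $c\in\{a,b\}$. Set
\[
f(x)=\int_{-1}^1|w(x,t)-c|\,dt.
\]
Since $w$ is not constant near the origin, $\int_Bf>0$ for some ball $B$. Let $\eta\ge0$ be a cut-off function for $B_R$, supported in $B_{2R}$, with $|\Delta\eta|\le CR^{-2}$. As $w-c$ has a fixed sign and vanishes at $t=0$,
\begin{equation}\label{growth}
\int_{B_R}f\,dx\le\int_{-1}^1\Big|\int_0^t\int\phi(w)\Delta\eta\,dx\,ds\Big|\,dt\le CR^{n-2}.
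\end{equation}

In case (a), $w$ inherits the monotonicity of $u$. Thus $\int_{B+y}f\ge\int_Bf$ for all $y\in\Gamma$ if $c=a$, and for all $y\in-\Gamma$ if $c=b$. In case (b), the identities $(x_i\bd_l-x_l\bd_i)u=0$ become $(x_{0,i}\bd_l-x_{0,l}\bd_i)w=0$ in the limit. Thus $\int_{B+y}f=\int_Bf$ for all $y$ orthogonal to $x_0$. In either case there is $c'>0$ such that, for large $R$, the ball $B_R$ contains at least $c'R^{n-1}$ disjoint translates $B+y$ of this kind. This contradicts \eqref{growth}.
\end{proof}

We obtain such solutions from the Cauchy problem. Assume that $\phi(0)=0$. We use the following classical result, see \cite{BeC,BrC}. For every $g\in L^1(\rn)\cap L^\infty(\rn)$ there is exactly one bounded $h\in C([0,\infty);L^1(\rn))$ with $h(\cdot,0)=g$ which solves \eqref{eq} in the sense of distributions in $\rn\times(0,\infty)$. Moreover $\|h\|_\infty\le\|g\|_\infty$, and the map $g\mapsto h$ preserves order.

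For a bounded continuous $g\ge0$, let $h$ be the increasing limit, as $R\to\infty$, of the solutions with initial data $g\chi_{B_R}$. We define
\[
Sg=h^*.
\]
By Lemma~\ref{lem:lsc} applied to $-h$, this is an upper semicontinuous representative of the solution $h$. The map $S$ preserves the pointwise order, and $0\le Sg\le\sup g$. The limit does not depend on the centre of the balls, so $S$ commutes with rigid motions. For $0\le\eta\in C_0^\infty(\rn)$ and every $\tau>0$ we have
\begin{equation}\label{mass}
\int Sg(x,\tau)\eta\,dx\ge\int g\eta\,dx+\int_0^\tau\int\phi(Sg)\Delta\eta\,dx\,dt.
\end{equation}
Indeed, equality holds for almost every $\tau$, and the remaining times are covered by upper semicontinuity and Fatou's lemma.

In the next estimate it is essential that the error is $o(t)$, since it will be summed over many short time steps.

\begin{lemma}\label{lem:initial}
For $M,\rho>0$ there is a continuous nondecreasing function $\omega_\rho\ge0$, depending only on $n$, $\phi$, $M$ and $\rho$, such that $\omega_\rho(t)=o(t)$ as $t\to0$ and
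\[
\inf_{B_\rho(x)}g-\omega_\rho(t)\le Sg(x,t)\le\sup_{B_\rho(x)}g+\omega_\rho(t)
\]
for all $x\in\rn$, $t>0$ and all continuous $g$ with $0\le g\le M$.
\end{lemma}

\begin{proof}
Let $x=0$ and $c=\inf_{B_\rho}g$, and choose $r$ with $K_{9r}\subset B_\rho$. Extended by the value $c$ to $t\le0$, the function $Sg$ is a supersolution in $B_\rho\times\re$, since its jump at $t=0$ is nonnegative. So is $w=\min\{Sg,c\}$. Lemma~\ref{lem:forward}, with $s\uparrow0$, gives $c-C\tau\le w\le c$ almost everywhere in $K_{3r}\times(-1,\tau)$ for each $\tau>0$. The oscillation of $\phi(w)$ in this set is thus at most $\sigma(C\tau)$, where $\sigma$ is the modulus of continuity of $\phi$ on $[0,M]$. A second application of Lemma~\ref{lem:forward} gives
\[
w\ge c-C\tau\sigma(C\tau)\quad\text{almost everywhere in }K_r\times(0,\tau).
\]
Letting $\tau\downarrow t$, we obtain the lower bound with $\omega_\rho(t)=Ct\sigma(Ct)$. The upper bound follows from the same argument for $M-Sg$.
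\end{proof}

In particular, $Sg$ attains its initial values continuously. By Lemmas~\ref{lem:cacc} and~\ref{lem:cont}, it is a weak solution which is continuous
\begin{itemize}
\item in $\rn\times[0,\infty)$, if $g(\cdot+y)\ge g$ for all $y$ in a cone with nonempty interior;
\item in $(\rn\setminus\{x_1\})\times[0,\infty)$, if $g$ is radial about $x_1$.
\end{itemize}

\section{$\phi$-superporous functions}\label{sec:sp}

The following definition is the one used in \cite{KL,LL}, except that negative values are allowed.

\begin{definition}\label{def:sp}
A function $u:\Omega_T\to(-\infty,\infty]$ is \emph{$\phi$-superporous} if it is lower semicontinuous, finite on a dense set, and has the following comparison property. Whenever $U_{t_1,t_2}\Subset\Omega_T$ and $h\in C(\overline{U_{t_1,t_2}})$ is a weak solution in $U_{t_1,t_2}$ with $h\le u$ on $\bd_pU_{t_1,t_2}$, we have $h\le u$ in $U_{t_1,t_2}$.
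\end{definition}

One direction of the equivalence is now short.

\begin{lemma}\label{lem:tosp}
Suppose that $u$ is locally essentially bounded from below and that $\min\{u,k\}$ is a supersolution for every $k$. Then $u_*$ is lower semicontinuous and has the comparison property.
\end{lemma}

\begin{proof}
Lower semicontinuity is clear from the definition of $u_*$. Let $h$ be as in Definition~\ref{def:sp} with $h\le u_*$ on the parabolic boundary, and let $k=\max h$. Lemma~\ref{lem:comparison} applies to $h$ and $\min\{u,k\}$, so $h\le u$ almost everywhere. As $h$ is continuous, $h\le u_*$ at every point of $U_{t_1,t_2}$.
\end{proof}

We turn to the converse. In the next four lemmas we assume that
\begin{equation}\label{standing}
\phi(0)=0,\qquad u\text{ is $\phi$-superporous in }\Omega_T,\qquad1\le u\le M,
\end{equation}
and $\omega_\rho$ is the function from Lemma~\ref{lem:initial}. We first show that $u$ cannot decrease quickly. To avoid the possible discontinuity at the centre of a radial solution, we compare in an annulus.

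\begin{lemma}\label{lem:persist}
Let $\overline B_{11\rho}(x)\subset\Omega$, $0<s<t<T$ and $\omega_\rho(t-s)<1$. If $u(\cdot,s)\ge c$ on $\overline B_{11\rho}(x)$, then $u(x,t)\ge c-\omega_\rho(t-s)$.
\end{lemma}

\begin{proof}
We may assume that $c>0$. Choose $x_1$ with $|x_1-x|=4\rho$. Let $g$ be continuous and radial about $x_1$, with $0\le g\le c$ and
\[
g(y)=
\begin{cases}
c,&3\rho\le|y-x_1|\le5\rho,\\
0,&|y-x_1|\le2\rho\ \text{ or }\ |y-x_1|\ge6\rho.
\end{cases}
\]
Let $U=\{\rho<|y-x_1|<7\rho\}\subset B_{11\rho}(x)$, and choose $t'\in(t,T)$ with $\omega_\rho(t'-s)<1$. The weak solution $h(y,\tau)=Sg(y,\tau-s)$ is continuous on $\overline{U_{s,t'}}$. At time $s$ we have $h\le c\le u$. On the lateral boundary, Lemma~\ref{lem:initial} gives $h<1\le u$. Hence $u(x,t)\ge h(x,t)$, and $h(x,t)\ge c-\omega_\rho(t-s)$ by the same lemma.
\end{proof}

For points $x$ with $\overline B_r(x)\subset\Omega$ define
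\[
u^r(x,t)=\min_{|y|\le r}u(x+y,t).
\]
These functions are lower semicontinuous, and they increase pointwise to $u$ as $r\downarrow0$. The key observation is that $u^r$ can be compared with solutions which are not known to be continuous. Since a ball satisfies an interior cone condition, a solution which is monotone in a cone can be inserted below each translate of $u$.

\begin{lemma}\label{lem:cone}
Let $\overline B_{2r}\subset\Omega$, $\delta=r/200$ and $0<s<s+2\tau<T$, and suppose that $\omega=\omega_\delta(2\tau)<1$. Let $g$ be continuous with compact support in $B_\delta$, and $0\le g\le u^r(\cdot,s)$ in $B_\delta$. Then
\[
S\big((g-\omega)_+\big)(x,t)\le u^r(x,s+t)\quad\text{for all }(x,t)\in B_\delta\times(0,2\tau).
\]
\end{lemma}

\begin{proof}
Let $c=\max g=g(x_c)$, where $x_c\in B_\delta$. Then
\begin{equation}\label{hot}
u(\cdot,s)\ge c\quad\text{on }\overline B_r(x_c).
\end{equation}
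Fix $y\in\overline B_r$. Write $y=-|y|e$ with $|e|=1$, and let $\Gamma=\{\gamma:\gamma\cdot e\ge|\gamma|/2\}$. For $\gamma\in\Gamma$ we have $|y+\gamma|^2\le|y|^2-|y||\gamma|+|\gamma|^2$. The right-hand side is convex in $(|y|,|\gamma|)$, so its maximum over a rectangle is attained at a corner. This gives
\begin{equation}\label{geometry}
|y+\gamma|\le r\ \text{ if }|\gamma|\le r,\qquad|y+\gamma|\le\frac{\sqrt{13}}4r\ \text{ if }\frac r4\le|\gamma|\le\frac{3r}4.
\end{equation}
Define
\[
G(x)=\sup_{\gamma\in\Gamma}g(x-\gamma),\qquad h=S\big((G-\omega)_+\big).
\]
The function $G$ is continuous, and $g\le G\le c$. Since $\Gamma$ is a convex cone, $G(\cdot+\gamma)\ge G$ for $\gamma\in\Gamma$. Thus $h$ is continuous in $\rn\times[0,\infty)$. We claim that
\begin{equation}\label{boundary}
h(x,t)\le u(x+y,s+t)
\end{equation}
on the parabolic boundary of $B_{r/2}\times(0,2\tau)$.

Let $t=0$ and $|x|\le r/2$. If $\gamma\in\Gamma$ and $g(x-\gamma)>0$, then $|\gamma|\le r/2+\delta\le r$. Since $x+y=(x-\gamma)+(y+\gamma)$, the first part of \eqref{geometry} gives
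\[
u(x+y,s)\ge u^r(x-\gamma,s)\ge g(x-\gamma).
\]
Hence $u(x+y,s)\ge G(x)\ge h(x,0)$.

Now let $|x|=r/2$ and $0<t\le2\tau$. If $G=0$ in $B_\delta(x)$, then $h(x,t)\le\omega<1$ by Lemma~\ref{lem:initial}, and \eqref{boundary} holds. Otherwise there is $\gamma\in\Gamma$ with $|x-\gamma|<2\delta$. The second part of \eqref{geometry} applies, and
\[
|x+y-x_c|+11\delta\le\frac{\sqrt{13}}4r+14\delta<r.
\]
By \eqref{hot} and Lemma~\ref{lem:persist}, $u(x+y,s+t)\ge c-\omega$. Since $u>0$ and $h\le(c-\omega)_+$, we obtain \eqref{boundary} again.

By the comparison property, \eqref{boundary} holds in all of $B_{r/2}\times(0,2\tau)$. Since $S((g-\omega)_+)\le h$ at every point, the lemma follows by taking the minimum over $y$.
\end{proof}

We now restart the Cauchy problem at short time intervals. This replaces the obstacle problem used in \cite{KL}.

\begin{lemma}\label{lem:tosuper}
The function $u^r$ is a supersolution in $\{x:\overline B_{2r}(x)\subset\Omega\}\times(0,T)$. Consequently, $u$ is a supersolution in $\Omega_T$.
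\end{lemma}

\begin{proof}
After a translation, it is enough to assume that $\overline B_{2r}\subset\Omega$ and to work in $B_\delta\times(0,T)$, where $\delta=r/200$. Fix $0\le\eta\in C_0^\infty(B_\delta)$ and $0<t_1<t_2<T$. For a large integer $l$ put
\[
\tau=(t_2-t_1)/l,\qquad s_i=t_1+i\tau,\qquad\omega=\omega_\delta(2\tau).
\]
By lower semicontinuity, for each $i=0,\dots,l-1$ there are continuous functions $g_{i,j}\ge0$ with compact support in $B_\delta$ which increase to $u^r(\cdot,s_i)$ in $B_\delta$ as $j\to\infty$. Define
\[
h_l(x,t)=\lim_{j\to\infty}S\big((g_{i,j}-\omega)_+\big)(x,t-s_i)\quad\text{for }x\in B_\delta,\ s_i<t\le s_{i+1}.
\]
By Lemma~\ref{lem:cone}, $0\le h_l\le u^r$ at every point. Together with \eqref{mass}, this gives
\[
\int u^r(x,s_{i+1})\eta\,dx\ge\int\big(u^r(x,s_i)-\omega\big)\eta\,dx+\int_{s_i}^{s_{i+1}}\int\phi(h_l)\Delta\eta\,dx\,dt.
\]
Summing over $i$, we find
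\begin{equation}\label{sum}
\int\big(u^r(x,t_2)-u^r(x,t_1)\big)\eta\,dx\ge\int_{t_1}^{t_2}\int\phi(h_l)\Delta\eta\,dx\,dt-l\omega\int\eta\,dx.
\end{equation}
Here $l\omega\to0$ as $l\to\infty$, because $\omega_\delta(2\tau)=o(\tau)$.

We claim that $h_l\to u^r$ pointwise in $B_\delta\times(t_1,t_2)$. Let $c<u^r(x,t)$. There is $\rho>0$ such that $\overline B_\rho(x)\subset B_\delta$ and $u^r>c$ on $\overline B_\rho(x)\times[t-\rho,t]$. If $\tau<\rho$ and $s_i<t\le s_{i+1}$, then by compactness $g_{i,j}>c$ on $\overline B_\rho(x)$ for large $j$. Lemma~\ref{lem:initial} gives $h_l(x,t)\ge c-\omega-\omega_\rho(\tau)$, and the claim follows.

Passing to the limit in \eqref{sum}, we obtain
\[
\frac d{dt}\int u^r\eta\,dx\ge\int\phi(u^r)\Delta\eta\,dx
\]
in the sense of distributions on $(0,T)$. Thus $u^r_t-\Delta\phi(u^r)$ is nonnegative on products $\eta(x)\vartheta(t)$ of nonnegative test functions. Mollification with product kernels shows that it is a nonnegative distribution. The statement about $u$ follows by letting $r\to0$.
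\end{proof}

It remains to identify the values of $u$ at every point. For power nonlinearities this was done in \cite{KL,MS}.

\begin{lemma}\label{lem:values}
We have $u=u_*$ everywhere in $\Omega_T$.
\end{lemma}

\begin{proof}
Lower semicontinuity gives $u\le u_*$. Let $z_0=(x_0,t_0)$, $0<k<u_*(z_0)$ and $\eps>0$. Choose $Q_{10\rho}(z_0)\Subset\Omega_T$ in which $u>k$ almost everywhere. Then $|\{u^r<k\}\cap Q_{10\rho}(z_0)|\to0$ as $r\to0$. By Lemmas~\ref{lem:tosuper} and~\ref{lem:DG}, there is $r>0$ such that $u^r\ge k-\eps$ almost everywhere in $Q_\rho(z_0)$.

For almost every $s\in(t_0-\rho^2,t_0)$, the inequality $u^r(\cdot,s)\ge k-\eps$ thus holds on a dense subset of $K_\rho(x_0)$. By the definition of $u^r$, we then have $u(\cdot,s)\ge k-\eps$ at every point of $K_\rho(x_0)$. We apply Lemma~\ref{lem:persist} with the radius $\rho/12$ and let $s\uparrow t_0$ through such times. This gives $u(z_0)\ge k-\eps$, and hence $u(z_0)\ge u_*(z_0)$.
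\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Suppose that $u=u_*$ and that the truncations of $u$ are weak supersolutions. Then $u$ is locally bounded from below, and it is $\phi$-superporous by Lemma~\ref{lem:tosp}.

Conversely, let $u$ be $\phi$-superporous and $k\in\re$. Constants have the comparison property by Lemma~\ref{lem:comparison}, so $\min\{u,k\}$ is $\phi$-superporous. It is bounded in every cylinder compactly contained in $\Omega_T$. After adding a constant and modifying $\phi$ accordingly, we may assume \eqref{standing} for the truncation in such a cylinder. By Lemmas~\ref{lem:tosuper} and~\ref{lem:cacc}, $\min\{u,k\}$ is a weak supersolution. By Lemma~\ref{lem:values}, $\min\{u,k\}=\min\{u_*,k\}$ everywhere. Since $k$ is arbitrary, $u=u_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (1) holds, we let $k\to\infty$ and obtain (2) by dominated convergence. If (2) holds, the truncations of $u$ are supersolutions by Lemma~\ref{lem:min}, and $u=u_*$ almost everywhere by Lemma~\ref{lem:lsc}. In particular $u_*$ is finite on a dense set, so it is $\phi$-superporous by Lemma~\ref{lem:tosp}. This is (3). Finally, (3) implies (1) by Theorem~\ref{thm:pointwise}. The statement about locally bounded functions follows from Lemma~\ref{lem:cacc}.
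\end{proof}

\end{document}
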